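\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,enumerate}

\title{A Short Proof of the Triviality Criterion for Vineyard Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\I}{\mathscr{I}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Simp}{Simp}

\begin{document}

\begin{abstract}
A vineyard module is a one-parameter family of persistence modules together with compatible interleavings. Turner showed that a generic vineyard module is described by its vineyard and a finite vector, and that the module is a direct sum of vine modules exactly when simplifying its bases forwards and then backwards produces the zero vector. We give a short, self-contained proof, over any field and with no extra hypotheses. Between consecutive critical times a basis extends uniquely to a decomposition of the module, so each step of the simplification is a single column operation. The theorem then follows by asking which endomorphisms of a slice extend into the past. The argument also shows that the forwards simplification alone decides triviality, and it recovers the classification of vineyard modules with two vines over $\F_2$.
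\end{abstract}
\maketitle

\section{Introduction}

A vineyard records how a persistence diagram changes over time, and its points trace out curves called vines \cite{CEM}. The diagrams do not say how homology classes at one time are related to those at another. Turner \cite{T} retains this information in a \textbf{vineyard module}, which consists of a persistence module at each time and an interleaving for each pair of times. Such a module is \textbf{trivial} if it splits into one summand for each vine. Nontrivial examples exist with only two vines.

To detect triviality, Turner sweeps through time and changes the bases so that the interleaving maps become identity matrices wherever possible. One scalar remains at each time where two overlapping bars become nested. Her main theorem \cite[Theorem 8.8]{T} states that, after one sweep forwards and one sweep backwards, these scalars all vanish if and only if the module is trivial. The proof cuts time into short segments of three types. It develops a calculus of matrices for $\varepsilon$-morphisms, with projections that remove unobservable entries, and then follows individual entries through the various kinds of critical time.

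In this paper we prove the same theorem, together with the existence of the simplified bases, from two observations. The first is that over a whole closed interval between critical times, decomposing the module is the same as choosing a basis at one interior time. This replaces the segments and the calculus of $\varepsilon$-morphisms with ordinary composition of automorphisms. The second is that the endomorphisms of a slice of the trivial module which extend to all earlier times form an algebra, and both sweeps stay inside this algebra. This replaces the analysis of entries with two inductions of a few lines each. The proof passes through a third equivalent condition, not stated in \cite{T}, which involves only the forwards sweep.

The definitions, the simplification procedure and the plan of one induction in each direction are Turner's. Our algebra is a reformulation of her relation ``observably below'', and our inductions correspond to \cite[Propositions 8.6 and 8.7]{T}. We do not use any of her lemmas. The description of barcode bases through automorphism groups appears in work of Jacquard, Nanda and Tillmann \cite{JNT}. Kerber and Russold \cite{KR} treat bases as isomorphisms, as we do, and use changes of basis to decide interval-decomposability for modules over a finite grid. Our first observation is in the spirit of Miller's constant subdivisions \cite{M} (see also \cite{LO}), and rests on the familiar fact that a local system on an interval is constant. Morphisms between interval modules in several parameters are described in general by Dey and Xin \cite{DX}; we derive the special case that we need.

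Section \ref{sec:modules} recalls the setting. Section \ref{sec:blocks} describes a vineyard module between critical times, and Section \ref{sec:simplify} uses this description to construct simplified bases. The main result is Theorem \ref{thm:main} in Section \ref{sec:trivial}. Section \ref{sec:two} treats vineyards with two vines, and Section \ref{sec:future} lists some questions. The four lemmas are proved in the appendix.

\subsection*{AI statement}
This paper, including its proofs, was written by an AI system.

\section{Vineyard modules and their bases}\label{sec:modules}

Fix a field $\F$ and an interval of times $[T_0,T_1]$. Order $[T_0,T_1]\times\R$ by declaring $(s,h)\leq(t,h')$ when $h+|s-t|\leq h'$. The second coordinate is called the height.

\begin{definition}
A \textbf{vineyard module} $\V$ is a persistence module over this poset. Its restriction to time $t$ is a persistence module $\V_t$ over $\R$. The structure maps from $(s,h)$ to $(t,h+|s-t|)$ form the \textbf{interleaving map} $\alpha_\V^{s\to t}$ from $\V_s$ to $\V_t$. We use this notation for both $s<t$ and $s>t$.
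\end{definition}

A morphism $f$ over an interval of times is a family of morphisms $f(t)$ of the slices which commutes with the interleaving maps. We have $\alpha^{t\to u}\alpha^{s\to t}=\alpha^{s\to u}$ whenever $t$ lies between $s$ and $u$. Hence morphisms over $[s,t]$ and $[t,u]$ that agree at $t$ \textbf{glue} to a morphism over $[s,u]$.

A \textbf{vine} is a family of bars $\gamma(t)=[b(t),d(t))$, where $b\leq d$ are $1$-Lipschitz functions and the times with $b(t)<d(t)$ form a non-empty interval. At those times the vine is \textbf{present}. We allow $d\equiv\infty$. The \textbf{vine module} $\I(\gamma)$ is $\F$ at each $(t,h)$ with $h\in\gamma(t)$ and zero elsewhere, with identity maps wherever possible.

Given vines $\gamma_i=[b_i,d_i)$, a time $t$ is \textbf{right critical} if two of the finite heights $b_i(t),d_i(t)$ coincide, among the vines present just after $t$. This includes the equality $b_i(t)=d_i(t)$ for a vine that is about to appear. \textbf{Left critical} is defined symmetrically, and \textbf{critical} means either. We work under the standing hypotheses of \cite[Sections 2 and 3]{T}, expressed in terms of vines.

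\begin{assumption}\label{ass}
There are vines $\gamma_1,\dots,\gamma_N$, forming the \textbf{vineyard} of $\V$, such that for every $t$ the non-empty bars $\gamma_i(t)$ are distinct and $\V_t\cong\bigoplus_i\I(\gamma_i)_t$. There are finitely many critical times. At each of them, on each side, at most one pair of heights coincides.
\end{assumption}

Throughout, $\W=\bigoplus_i\I(\gamma_i)$, and $\V$ is \textbf{trivial} if $\V\cong\W$. A \textbf{basis} of $\V_t$ is an isomorphism $B_t:\W_t\to\V_t$. The basis elements in \cite{T} are the images of the generators of the bars.

We recall the standard description of $\End(\W_t)$; see \cite{JNT,KR}. Write
$$i\preceq_t j\quad\text{when}\quad b_i(t)\leq b_j(t)<d_i(t)\leq d_j(t).$$
A non-zero morphism $\I(\gamma_j)_t\to\I(\gamma_i)_t$ exists exactly when $i\preceq_t j$. It is then a multiple of the morphism $E_{ij}$ which is the identity where the bars overlap. So each $x\in\End(\W_t)$ can be written uniquely as $\sum x(i,j)E_{ij}$, where we set $x(i,j)=0$ unless $i\preceq_t j$. Ordering the bars lexicographically makes this matrix triangular. Thus $x$ is invertible if and only if $x(i,i)\neq0$ for every vine present at $t$.

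\begin{definition}
A time $s<T_1$ is \textbf{forwards incompatible} by $(k,l)$ if $k\preceq_s l$ but $k\not\preceq_t l$ for all $t$ slightly larger than $s$. The \textbf{forwards elementary} automorphisms of $\W_s$ are then those of the form $1+\lambda E_{kl}$ with $\lambda\in\F$. At every other time only the identity is forwards elementary. Reversing time gives the \textbf{backwards} notions.
\end{definition}

Overlapping is an open condition, so at an incompatible time two births or two finite deaths coincide and the two bars become nested. In particular $k\neq l$, the time is critical on that side, and the pair $(k,l)$ is unique by Assumption \ref{ass}.

\begin{definition}\label{def:simplified}
A family of bases $\{B_t\}$ is \textbf{forwards simplified} if for each $s<T_1$ there is a forwards elementary $e\in\Aut(\W_s)$ such that
$$\alpha_\V^{s\to t}B_s=B_t\,\alpha_\W^{s\to t}\,e$$
for all $t>s$ up to and including the next critical time (or $T_1$ if there is none). The scalars $\lambda$ at the forwards incompatible times form the \textbf{forwards vector}. Reversing time defines \textbf{backwards simplified} families and their \textbf{backwards vectors}.
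\end{definition}

In coordinates, this says that $\alpha_\V^{s\to t}$ has the same matrix as $e$, with the unobservable entries removed. That is the form of the definition in \cite[Section 5]{T}.

\section{Blocks of vineyard modules}\label{sec:blocks}

A \textbf{block} is a closed interval of times $J$, of positive length, with no critical time in its interior. The same vines are present throughout the interior, and their finite birth and death heights never meet there. We can therefore list these heights as $1$-Lipschitz functions $c_1\leq\dots\leq c_r$ on $J$, and we put $c_{r+1}=\infty$. A time in $J$ is \textbf{regular} if the $c_\nu$ are distinct at that time. Every interior time is regular.

\begin{proposition}\label{prop:block}
Let $J$ be a block.
\begin{enumerate}[(i)]
\item If $s\in J$ is regular, every morphism $\W_s\to\V_s$ extends to exactly one morphism $\W|_J\to\V|_J$. Isomorphisms extend to isomorphisms.
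\item If morphisms $f(t):\W_t\to\V_t$, for $t\in J$, commute with $\alpha^{t\to u}$ for all $t<u$, or for all $t>u$, then they form a morphism $\W|_J\to\V|_J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\X$ be either $\V$ or $\W$. The slice $\X_t$ vanishes below $c_1(t)$, and its transition maps are isomorphisms within each \emph{band} $[c_\nu(t),c_{\nu+1}(t))$. The times at which band $\nu$ is non-empty form an interval $J^\nu$ containing the interior of $J$. For $t\in J^\nu$, identify all the spaces in the band with one space $\X^\nu(t)$. A morphism $\W_t\to\V_t$ is then a list of linear maps $\W^\nu(t)\to\V^\nu(t)$ commuting with the transition maps between bands.

For each $s\in J$ choose $\delta>0$ such that every non-empty band at $s$ is longer than $6\delta$, and let $U_s=J\cap(s-\delta,s+\delta)$. If $s\in J^\nu$ and $t,u,v\in U_s$, the Lipschitz condition places all three points
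$$(t,c_\nu(t))\ \leq\ (u,c_\nu(t)+|t-u|)\ \leq\ (v,c_\nu(t)+|t-u|+|u-v|)$$
in band $\nu$. So the interleaving maps induce maps $\theta^{t\to u}:\X^\nu(t)\to\X^\nu(u)$ with $\theta^{u\to v}\theta^{t\to u}=\theta^{t\to v}$ and $\theta^{t\to t}=1$. In particular these maps are isomorphisms. Composing them along fine subdivisions of the interval $J^\nu$ identifies all the spaces $\X^\nu(t)$, independently of the subdivision. These identifications commute with the transition maps between bands, because the interleaving maps do.

Call a family $\{f(t)\}$ \emph{parallel} if it is constant under these identifications. All bands are non-empty at a regular time, so a morphism at that time belongs to exactly one parallel family. If the morphism is invertible, so is every member of the family. Also, a family which commutes with the interleaving maps in one direction is parallel, since $\theta^{u\to t}$ is inverse to $\theta^{t\to u}$. Both claims will follow once we show that a parallel family $f$ is a morphism.

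Let $s\in J$, $t\in U_s$ and $\varepsilon=|s-t|$. The generators of $\W_s$ lie at the bottoms of non-empty bands, where $\alpha^{s\to t}$ acts as $\theta^{s\to t}$. Hence $\alpha_\V^{s\to t}f(s)=f(t)\alpha_\W^{s\to t}$. Since $\alpha^{s\to t}\alpha^{t\to s}$ is a transition map of the slice at $t$, it follows that
$$\alpha_\V^{s\to t}\,f(s)\,\alpha_\W^{t\to s}=f(t)\,\alpha_\W^{s\to t}\alpha_\W^{t\to s}=\alpha_\V^{s\to t}\,\alpha_\V^{t\to s}\,f(t).$$
Evaluate both sides on a generator of $\W_t$, say at height $c_\nu(t)$. The final map $\alpha_\V^{s\to t}$ is applied at height $c_\nu(t)+\varepsilon\in[c_\nu(s),c_\nu(s)+2\varepsilon]$. This is within $2\varepsilon$ of the bottom of a non-empty band at $s$, so the map stays inside that band and is an isomorphism there. Cancelling it gives $f(s)\alpha_\W^{t\to s}=\alpha_\V^{t\to s}f(t)$.

Thus $f$ commutes with both interleaving maps between $s$ and any $t\in U_s$. By compactness, any two times in $J$ are joined by a finite monotone chain of such pairs. Composing along the chain shows that $f$ is a morphism.
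\end{proof}

Taking $\V=\W$ gives the endomorphisms of $\W$ over a block. It also shows that an automorphism at an endpoint extends over the block after one column operation.

\begin{lemma}\label{lem:factor}
Let $J$ be a block.
\begin{enumerate}[(i)]
\item The space $\End(\W|_J)$ has a basis of morphisms $E_{ij}:\I(\gamma_j)|_J\to\I(\gamma_i)|_J$, one for each pair with $i\preceq j$ in the interior of $J$. At a time in $J$, this morphism restricts to $E_{ij}$ if the two bars meet and to zero otherwise.
\item Let $s$ be the left endpoint of $J$ and let $g\in\Aut(\W_s)$. There is exactly one forwards elementary $e$ such that
$$g=h(s)\,e\quad\text{for some }h\in\Aut(\W|_J).$$
If $s$ is forwards incompatible by $(k,l)$, then $e=1+\frac{g(k,l)}{g(k,k)}E_{kl}$. We may take $h$ to be the \textbf{standard lift} of $ge^{-1}$, which has the same entries as $ge^{-1}$ except that $h(i,i)=1$ for vines present in the interior of $J$ but not at $s$.
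\end{enumerate}
Part (ii) also holds at the right endpoint, with ``backwards'' in place of ``forwards''.
\end{lemma}

\section{Simplifying vineyard modules}\label{sec:simplify}

Let $T_0=s_0<s_1<\dots<s_n=T_1$ list the critical times together with the two endpoints, and let $J_m=[s_{m-1},s_m]$. A \textbf{frame} over $J_m$ is an isomorphism $\W|_{J_m}\to\V|_{J_m}$. Frames exist by Proposition \ref{prop:block}(i). A simplified family of bases amounts to a sequence of frames whose mismatches are elementary.

\begin{lemma}\label{lem:frames}
A family $\{B_t\}$ is forwards simplified if and only if there are frames $\rho_m$ over $J_m$ and forwards elementary automorphisms $e_{m-1}$ of $\W_{s_{m-1}}$, for $1\leq m\leq n$, such that
\begin{equation}\label{eq:frames}
B_{s_{m-1}}=\rho_m(s_{m-1})\,e_{m-1}\qquad\text{and}\qquad B_t=\rho_m(t)\quad\text{for }t\in(s_{m-1},s_m].
\end{equation}
The $e_{m-1}$ are the automorphisms in Definition \ref{def:simplified}. The mirror statement holds for backwards simplified families.
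\end{lemma}

We can now describe both sweeps.

\begin{definition}\label{def:sweep}
To \textbf{forwards simplify}, start with a basis $B_{T_0}$ and a frame $\tau_m$ over each $J_m$. For $m=1,\dots,n$ in turn, use Lemma \ref{lem:factor} to write
$$\tau_m(s_{m-1})^{-1}B_{s_{m-1}}=h(s_{m-1})\,e_{m-1}$$
with $h$ the standard lift. Put $\rho_m=\tau_mh$, and $B_t=\rho_m(t)$ for $t\in(s_{m-1},s_m]$.

To \textbf{backwards simplify} a forwards simplified family $\{B_t\}$, run the mirror procedure with its frames $\rho_m$, starting from $\hat B_{T_1}=B_{T_1}$. That is, set $g_m=B_{s_m}^{-1}\hat B_{s_m}$, and for $m=n,\dots,1$ in turn write
$$g_m=h_m(s_m)\,\hat e_m$$
with $\hat e_m$ backwards elementary and $h_m\in\Aut(\W|_{J_m})$ the standard lift. Put $\hat B_t=\rho_m(t)h_m(t)$ for $t\in[s_{m-1},s_m)$.
\end{definition}

By \eqref{eq:frames}, the backwards sweep is governed by the recursion
\begin{equation}\label{eq:recursion}
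g_n=1,\qquad g_m=h_m(s_m)\,\hat e_m,\qquad g_{m-1}=e_{m-1}^{-1}\,h_m(s_{m-1}).
\end{equation}
The next lemma is not used in our proofs. It confirms that we are studying the same procedure as Turner.

\begin{lemma}\label{lem:same}
For any partition into segments, the procedure $\Simp^f$ of \cite[Definition 7.1]{T} is a forwards simplification in the sense of Definition \ref{def:sweep}. On a forwards simplified family, $\Simp^b$ is the backwards simplification of Definition \ref{def:sweep}.
\end{lemma}

\begin{theorem}\label{thm:represent}
Forwards simplifying produces a forwards simplified family of bases, and backwards simplifying produces a backwards simplified one. A vineyard module is determined up to isomorphism by its vineyard and any one of its forwards or backwards vectors.
\end{theorem}

\begin{proof}
The first claim follows from Lemma \ref{lem:frames}. Suppose that $\V$ and $\V'$ have the same vineyard, and have forwards simplified families $\{B_t\}$ and $\{B'_t\}$ with the same vector. By \eqref{eq:frames}, the isomorphism $\rho'_m\rho_m^{-1}:\V|_{J_m}\to\V'|_{J_m}$ equals $B'_tB_t^{-1}$ at every $t\in J_m$, including the endpoints. These isomorphisms therefore glue. The backwards case is symmetric.
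\end{proof}

\section{The trivial vineyard module}\label{sec:trivial}

Let $R_m$ be the set of endomorphisms of $\W_{s_m}$ that extend to endomorphisms of $\W|_{[T_0,s_m]}$. This is a subalgebra of $\End(\W_{s_m})$, and it contains every $E_{ii}$. Since $x(i,j)E_{ij}=E_{ii}\,x\,E_{jj}$, we have
\begin{equation}\label{eq:entries}
x\in R_m\ \text{ and }\ x(i,j)\neq0\quad\Longrightarrow\quad E_{ij}\in R_m.
\end{equation}
Which $E_{ij}$ lie in $R_m$ can be read off from the vineyard.

\begin{lemma}\label{lem:past}
Suppose that $i\preceq_{s_m}j$. Then $E_{ij}\notin R_m$ if and only if there is a time $t\leq s_m$, backwards incompatible by $(i,j)$, such that $i\preceq j$ throughout $[t,s_m]$. If $E_{ij}\in R_m$ and $m\geq1$, then the morphism $E_{ij}$ over $J_m$ is defined and extends to $[T_0,s_m]$.
\end{lemma}

\begin{definition}
A time $s$ that is forwards incompatible by $(k,l)$ is \textbf{essential} if there is a time $t\leq s$, backwards incompatible by $(k,l)$, such that $k\preceq l$ throughout $[t,s]$.
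\end{definition}

So a forwards incompatible time $s_m$ is essential exactly when $E_{kl}\notin R_m$. For instance, the example in \cite[Section 9]{T} has vines $\gamma_1(t)=[\frac t4,\frac{21-t}4)$ and $\gamma_2(t)=[\frac{14-t}4,\frac{15+t}4)$, and $1\preceq_t2$ exactly for $t\in[3,7]$. The time $7$ is essential over $[0,10]$, but not after restricting to $[4,10]$.

The equivalence of (a) and (c) below is Turner's theorem.

\begin{theorem}\label{thm:main}
Let $\V$ be a vineyard module over any field, satisfying Assumption \ref{ass}. Let $\{B_t\}$ be any forwards simplified family of bases, and let $\{\hat B_t\}$ be its backwards simplification. The following are equivalent.
\begin{enumerate}[(a)]
\item $\V$ is isomorphic to the direct sum of its vine modules.
\item The forwards vector of $\{B_t\}$ vanishes at every essential time.
\item The backwards vector of $\{\hat B_t\}$ is zero.
\end{enumerate}
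\end{theorem}

\begin{proof}
By Lemma \ref{lem:past}, condition (b) says that $e_m\in R_m$ for all $m<n$. Note that $e_m\in R_m$ if and only if $e_m^{-1}\in R_m$, since $(1+\lambda E_{kl})^{-1}=1-\lambda E_{kl}$.

\smallskip
\noindent\underline{(a) implies (b):}
We may assume that $\V=\W$, so that bases and frames are automorphisms. We show by induction that $B_{s_m}\in R_m$, obtaining $e_m\in R_m$ along the way. The start is clear because $R_0=\End(\W_{T_0})$.

Suppose that $B_{s_m}\in R_m$ with $m<n$, and recall that $B_{s_m}=\rho_{m+1}(s_m)e_m$. If $e_m=1+\lambda E_{kl}$ with $\lambda\neq0$, then $B_{s_m}(k,l)\neq0$ by Lemma \ref{lem:factor}(ii), so $E_{kl}\in R_m$ by \eqref{eq:entries}. Thus $e_m\in R_m$ in every case, and $\rho_{m+1}(s_m)=B_{s_m}e_m^{-1}$ extends over $[T_0,s_m]$. Gluing this extension to $\rho_{m+1}$ shows that $B_{s_{m+1}}=\rho_{m+1}(s_{m+1})$ lies in $R_{m+1}$.

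\smallskip
\noindent\underline{(b) implies (c):}
We show by descending induction that $g_m\in R_m$, obtaining $\hat e_m=1$ along the way. The start is clear because $g_n=1$.

Suppose that $g_m\in R_m$ with $m\geq1$. If $s_m$ is backwards incompatible by $(k,l)$, then $E_{kl}\notin R_m$, so $g_m(k,l)=0$ by \eqref{eq:entries}. Thus $\hat e_m=1$ in every case, and $h_m$ is the standard lift of $g_m$. By \eqref{eq:entries} again, $h_m$ is a linear combination of projections $E_{ii}$ and of morphisms $E_{ij}$ whose values at $s_m$ are non-zero elements of $R_m$. All of these extend to $[T_0,s_m]$, by Lemma \ref{lem:past}. Hence $h_m(s_{m-1})\in R_{m-1}$, and (b) gives $g_{m-1}=e_{m-1}^{-1}h_m(s_{m-1})\in R_{m-1}$.

\smallskip
\noindent\underline{(c) implies (a):}
The identity bases of $\W$ are backwards simplified with zero vector, so $\V\cong\W$ by Theorem \ref{thm:represent}.
\end{proof}

\section{Vineyards with two vines}\label{sec:two}

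Frames also give a quick proof of \cite[Theorems 9.3 and 9.4]{T}. In this section $N=2$ and $\F=\F_2$. If $t$ is backwards incompatible by $(k,l)$, let $K_t$ be the largest interval starting at $t$ on which $k\preceq l$. It ends at a forwards incompatible time, at $T_1$, or just before the bars become disjoint. Call $t$ \textbf{paired} in the first case. Equivalently, some forwards incompatible time occurs at or after $t$ and before the bars next become disjoint.

\begin{theorem}\label{thm:two}
The entry of a backwards vector at a paired time depends only on the isomorphism class of $\V$. After simplifying forwards and then backwards, all other entries are zero. If a vineyard with two vines has $L$ paired times, there are exactly $2^L$ isomorphism classes of vineyard modules over $\F_2$ with that vineyard.
\end{theorem}

\begin{proof}
Let $t=s_p$ be backwards incompatible by $(k,l)$. At a time in $K_t$ the only automorphisms of the slice of $\W$ are $1$ and $1+E_{kl}$, so the $(k,l)$ entry is additive under composition.

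Suppose that $t$ is paired, with $K_t=[s_p,s_q]$. For any frames $\tau_m$ consider
$$\iota=\sum_{m=p}^{q}\big(\tau_{m+1}(s_m)^{-1}\tau_m(s_m)\big)(k,l).$$
Replace one frame $\tau_m$ by $\tau_mh$, where $h\in\Aut(\W|_{J_m})$. If $J_m\subset K_t$, this adds $h(k,l)$ to two terms of the sum. If $m=p$ or $m=q+1$, then $h(k,l)=0$ by incompatibility. The other frames do not appear. So $\iota$ is independent of the frames, and is therefore an isomorphism invariant. For the frames of a backwards simplified family, only the term $m=p$ can be non-zero, and it is the entry of the backwards vector at $t$.

Suppose that $t$ is not paired. Then $e_m=1$ whenever $s_m\in K_t$ and $m<n$, and for these $m$ the recursion \eqref{eq:recursion} gives $g_m(k,l)=g_{m+1}(k,l)$. Continuing to the right, we reach either $g_n=1$ or a time at which the bars are disjoint. In both cases the $(k,l)$ entry is zero. Hence $g_p(k,l)=0$ and $\hat e_p=1$.

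By Theorem \ref{thm:represent}, the $L$ invariants $\iota$ now determine $\V$. To realise any chosen values, join the modules $\W|_{J_m}$ along the corresponding backwards elementary automorphisms of the slices $\W_{s_m}$, and define interleaving maps between different blocks by composition. The result is a vineyard module, since a path in time that doubles back can be cancelled one block at a time.
\end{proof}

\section{Future work}\label{sec:future}

The description by frames suggests two questions.
\begin{itemize}
\item Proposition \ref{prop:block} does not use the restriction to one coincidence of heights at each critical time. What is the right form of Theorem \ref{thm:main} when several bars are allowed to coincide?
\item Isomorphism classes over a fixed vineyard correspond to orbits of $\prod_{m=1}^n\Aut(\W|_{J_m})$ acting on the gluing data in $\prod_{m=1}^{n-1}\Aut(\W_{s_m})$. For which vineyards do the entries at the essential times separate these orbits, up to rescaling?
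\end{itemize}

\begin{thebibliography}{9}

\bibitem{CEM} D. Cohen-Steiner, H. Edelsbrunner and D. Morozov, \emph{Vines and vineyards by updating persistence in linear time}, Proceedings of the 22nd Annual Symposium on Computational Geometry (2006), 119--126.

\bibitem{DX} T. K. Dey and C. Xin, \emph{Computing bottleneck distance for multi-parameter interval decomposable persistence modules}, arXiv:1803.02869.

\bibitem{JNT} E. Jacquard, V. Nanda and U. Tillmann, \emph{The space of barcode bases for persistence modules}, J. Appl. Comput. Topol. 7 (2023), 1--30.

\bibitem{KR} M. Kerber and F. Russold, \emph{Representing two-parameter persistence modules via graphcodes}, arXiv:2503.07368.

\bibitem{LO} W. Li and M. Ozaydin, \emph{Notes on pointwise finite-dimensional $2$-parameter persistence modules}, arXiv:2404.13877.

\bibitem{M} E. Miller, \emph{Homological algebra of modules over posets}, arXiv:2008.00063.

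\bibitem{T} K. Turner, \emph{Representing vineyard modules}, arXiv:2307.06020. Numbering refers to the revised version, whose Section 9 treats vineyards with two vines.

\end{thebibliography}

\appendix
\section{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{lem:factor}]
(i) By Proposition \ref{prop:block}, restriction to an interior time is an isomorphism from $\End(\W|_J)$ onto the endomorphisms of that slice. The space $\W^\nu(t)$ has as a basis the vines covering band $\nu$, and each $\theta^{t\to u}$ is the identity in these bases. So the parallel family through $E_{ij}$ is the identity where $\gamma_j$ overlaps $\gamma_i$, and is zero elsewhere.

(ii) By (i), the endomorphisms of $\W_s$ that extend over $J$ are spanned by all the $E_{ij}$ at $s$, except for $E_{kl}$ when $s$ is forwards incompatible by $(k,l)$. In that case the $(k,l)$ entry of $g(1+\lambda E_{kl})^{-1}=g-\lambda gE_{kl}$ is $g(k,l)-\lambda g(k,k)$. This vanishes for exactly the stated value of $\lambda$. In either case the standard lift is defined and restricts to $ge^{-1}$ at $s$. Its diagonal entries are non-zero, so it is invertible at interior times, and hence over $J$ by Proposition \ref{prop:block}(i).
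\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:frames}]
Given $\{B_t\}$ and $e_{m-1}$, define a family $\{\rho_m(t)\}_{t\in J_m}$ by \eqref{eq:frames}. No interior time of $J_m$ is incompatible. So the equations of Definition \ref{def:simplified} for $s\in[s_{m-1},s_m)$ say exactly that this family commutes with $\alpha^{s\to t}$ for all $s<t$ in $J_m$. By Proposition \ref{prop:block}(ii), that holds if and only if the family is a frame.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:same}]
We recall the procedure from \cite[Sections 6 and 7]{T}. Each segment $[S,T]$ is a block. If $S$ is right critical, then $T$ is regular and distinct heights at $S$ are more than $4|S-T|$ apart. The procedure keeps the current basis $B_S$, and replaces the old basis at $T$ by $B_T^{old}P$. Here $P$ is the matrix of $\alpha_\V^{S\to T}$ in the bases $B_S$ and $B_T^{old}$, with two adjustments. A $1$ is placed on the diagonal for each vine absent at $S$. If $S$ is forwards incompatible by $(k,l)$, the $(k,l)$ entry is cleared by subtracting a multiple of column $k$ from column $l$. The intermediate bases are filled in so that the family is simplified over the segment.

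If $S$ is not right critical, then by Proposition \ref{prop:block} the only simplified family over $[S,T]$ that starts at $B_S$ is the frame through $B_S$. So there is nothing to compare.

If $S$ is right critical, then $S=s_{m-1}$ for some $m$. Let $\tau_m$ be the frame through $B_T^{old}$, and put $g=\tau_m(S)^{-1}B_S$. Then
$$(B_T^{old})^{-1}\alpha_\V^{S\to T}B_S=\alpha_\W^{S\to T}g.$$
Whenever $g(i,j)\neq0$ we have $b_j(S)<d_i(S)$, and the gap between heights gives $b_j(S)+|S-T|<d_i(T)$. So no entry of $g$ is lost, and the matrix of $\alpha_\V^{S\to T}$ is that of $g$. The two adjustments turn it into the matrix of the standard lift $h$, except that the column operation may also create entries $(i,l)$ with $d_i(S)\leq b_l(S)$. This inequality is strict by Assumption \ref{ass}, so it persists to $T$, and such entries act as zero. Hence $B_T^{old}P=\tau_m(T)h(T)=\rho_m(T)$. Since $T$ is regular, this determines the simplified family over the segment.

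The same argument applies with time reversed. If the input is forwards simplified, the old basis at the regular end of a segment in $J_m$ is a value of $\rho_m$, so the frame through it is $\rho_m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:past}]
Composing with projections shows that $E_{ij}\in R_m$ if and only if $E_{ij}$ extends to a morphism $\I(\gamma_j)\to\I(\gamma_i)$ over $[T_0,s_m]$. We use induction on $m$, the case $m=0$ being clear.

If $s_m$ is backwards incompatible by $(i,j)$, there is no such extension over $J_m$, by Lemma \ref{lem:factor}(i). Otherwise there is exactly one, namely the morphism $E_{ij}$ over $J_m$. This proves the last claim. If the bars are disjoint at $s_{m-1}$, this morphism vanishes there and extends to the past by zero, and no time $t$ as in the statement exists. If they meet, then $i\preceq j$ throughout $J_m$, the morphism restricts to $E_{ij}$ at $s_{m-1}$, and the inductive hypothesis applies.
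\end{proof}

\end{document}
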